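\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperelliptic fillings and winding numbers]
{Hyperelliptic fillings of the circle and products of winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bangert, Croke, Ivanov and Katz
on ovalless real hyperelliptic surfaces, which implies the filling area
conjecture in genus one. The new observation is that the product of the
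mod~2 winding numbers of two short loops, one of them simple, is a sum
of winding numbers of short loops. The required curve is then found by
inclusion--exclusion. In genus~$g$ it consists of fewer than
$2\log_2(g+2)$ geodesic arcs of the comparison metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Filling a circle again: an introduction}

A compact orientable Riemannian surface \emph{fills} the circle of
length $2\pi$ if its boundary, with distances measured in the surface,
is isometric to that circle. Gromov \cite{Gr} proposed that the round
hemisphere is a filling of least area.

\begin{conjecture}
Every filling of the circle of length $2\pi$ has area at least $2\pi$.
\end{conjecture}

For disks this follows from Pu's inequality \cite{Pu}. Bangert, Croke,
Ivanov and Katz \cite{BCIK} settled genus one. They reduce the problem
to a theorem about closed surfaces, for which we need two definitions.

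\begin{definition}
An \emph{ovalless real hyperelliptic surface} $(X,\tau,J)$ consists of a
closed Riemann surface $X$ of genus $g\ge2$, an antiholomorphic
involution $\tau$ without fixed points, and a holomorphic involution $J$
with $2g+2$ fixed points, the \emph{Weierstrass points}. We write
$Q\colon X\to X/J=S^2$ for the quotient map, and call the images of the
Weierstrass points \emph{ramification points}.
\end{definition}

When $g$ is even, the fixed set $X^{\tau\circ J}$ of $\tau\circ J$ is
the preimage of a circle in $S^2$; see Lemma~\ref{equator}.

\begin{definition}\label{football}
Let $w$ be a Weierstrass point, and let $\mu$ be a M\"obius map taking
the unit circle to $Q(X^{\tau\circ J})$ and $0$ to $Q(w)$. The round
metric $\G_0=4|du|^2/(1+|u|^2)^2$ descends under $u\mapsto\mu(u^2)$ to a
metric of curvature $1$ with two cone points of angle $\pi$, called a
\emph{football}. Its pullback by $Q$ is denoted $AF(X^{\tau\circ J},w)$.
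\end{definition}

\begin{theorem}\label{main}
Suppose $(X,\tau,J)$ is ovalless real hyperelliptic and its genus $g$ is
even. For every conformal Riemannian metric $\G$ on $X$, some point $p$
is joined to $\tau(p)$ by a path of length at most
\[
L=\Bigl(\frac\pi4\area(\G)\Bigr)^{1/2}.
\]
Thus $\dist_\G(p,\tau(p))^2/\area(\G)\le\pi/4$. The path can be taken to
be a concatenation of at most
\[
2\lfloor\log_2(g+2)\rfloor-1\ \le\ g+1
\]
arcs, each a geodesic arc of $AF(X^{\tau\circ J},w)$ for some
Weierstrass point~$w$.
\end{theorem}

This contains \cite[Theorem~1.7]{BCIK}, where the path is made of arcs
of at most $g+1$ such geodesics. The case $g=2$ is the one that gives
the conjecture in genus one \cite[Corollary~1.8]{BCIK}.

The inequality fails for odd $g$ \cite{Pa}. Non-sharp lower bounds for
fillings of arbitrary genus appear in \cite{Ch,CLZ,Zu}. For related
cut-and-paste arguments on the quotient sphere, see \cite{KS}.

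Section~\ref{outline} sets up the proof and compares it with the
original one. Its two steps occupy Sections~\ref{step1}
and~\ref{step2}, and Section~\ref{end} returns to $X$. The normal form
of $\tau$ is recalled, with proof, in Appendix~\ref{app}.

\section{Outline of the argument}\label{outline}

By Lemma~\ref{equator}, the maps $1,J,\tau,\tau\circ J$ form an abelian
group $\Gamma$, and we may assume that $\tau$ induces
$z\mapsto1/\bar z$ on $S^2$. The closure of the open unit disk $D$ then
contains a set $S\subset D$ of $g+1$ ramification points, and no others.

For a piecewise smooth path $c$ in $\overline D\setminus S$, choose a
lift $\tilde c$ to $X$ and put
\begin{equation}\label{ell}
\ell(c)=\frac14\sum_{\sigma\in\Gamma}\length_\G(\sigma\circ\tilde c).
\end{equation}
This does not depend on the lift. If $c$ is closed, let
$\chi_c\colon S\to\Z_2$ assign to each point the winding number of $c$
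about it, mod~2. We call $c$ \emph{odd} if $\sum_{a\in S}\chi_c(a)=1$.
A \emph{short loop} is such a path
$c\colon[0,1]\to\overline D\setminus S$ with
\[
c(0)=c(1)\in\partial D\qquad\text{and}\qquad\ell(c)\le L.
\]
The path in Theorem~\ref{main} will come from an odd short loop.

\smallskip
\noindent\textbf{Step 1:} Every point of $S$ lies inside a simple short
loop which is a football geodesic.

\smallskip
\noindent\textbf{Step 2:} Since $|S|$ is odd, some intersection of the
insides of these loops contains an odd number of points of $S$. The
indicator function of that intersection is a sum of functions $\chi_c$
of short loops. One of these loops must be odd.

\smallskip
Step~1 is due to \cite[Lemmas~5.1 and~7.1]{BCIK} and rests on Pu's
averaging argument. Working with \eqref{ell} lets us carry it out
without first replacing $\G$ by a symmetric metric. The main
simplification is in Step~2. In \cite[Lemmas~7.2 and~7.3]{BCIK}, one
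inducts over subsets of $S$. At each stage one lifts two loops to a
branched double cover, sorts their intersections into two types, treats
their self-intersections, and reaches a contradiction by examining the
faces of their union. From that argument we keep the idea of trading an
arc of one loop for an arc of another. The rest is replaced by the
product formula \eqref{product} and inclusion--exclusion.

\section{Short hoops on a football: Step 1}\label{step1}

For $a\in S$ put
\[
\phi_a(u)=\frac{u^2+a}{1+\bar a u^2}.
\]
This is the map of Definition~\ref{football} for the Weierstrass point
over $a$. It sends the round hemisphere $H=\{|u|\le1\}$ two-to-one onto
$\overline D$.

Let $\gamma\ne\partial H$ be a great circle missing the finite set
$\phi_a^{-1}(S)$, which contains the pole $0$. We call the path
$\phi_a(\gamma\cap H)$ a \emph{hoop about $a$}. The semicircle
$\gamma\cap H$ joins opposite points of $\partial H$, and along it
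$\arg u$ is strictly monotone and changes by $\pi$. Its square is
therefore a simple loop around $0$. Applying the disk automorphism
$\zeta\mapsto(\zeta+a)/(1+\bar a\zeta)$, we see that a hoop about $a$ is
a simple loop in $\overline D\setminus S$, based on $\partial D$, with
$a$ inside.

\begin{lemma}\label{hoop}
There is a short hoop about each $a\in S$.
\end{lemma}

\begin{proof}
Let $s$ be a local inverse of $Q$, and write
$(\sigma\circ s)^*\G=\rho_\sigma^2|dz|^2$ for $\sigma\in\Gamma$.
Changing $s$ only permutes the four functions $\rho_\sigma>0$, and their
mean $\rho$ satisfies $\ell(c)=\int_c\rho\,|dz|$. As $z$ runs over
$D\setminus S$, the four points $\sigma(s(z))$ cover almost all of $X$
exactly once. Hence
\[
\int_D\rho^2\le\frac14\int_D\sum_{\sigma\in\Gamma}\rho_\sigma^2
=\frac14\area(\G).
\]
Define $f\ge0$ by $\phi_a^*(\rho^2|dz|^2)=f^2\G_0$ on
$H\setminus\phi_a^{-1}(S)$, and by $f=0$ on the rest of the round
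sphere. Then $\int_Hf^2=2\int_D\rho^2\le\frac12\area(\G)$, and the hoop
defined by $\gamma$ has $\ell$-length $\int_\gamma f$.

By rotation invariance, a uniformly chosen point on a uniformly chosen
great circle is uniformly distributed on the sphere. So the mean of
$\int_\gamma f$ over all great circles is
\[
\frac{2\pi}{4\pi}\int_Hf
\ \le\ \frac12\Bigl(2\pi\int_Hf^2\Bigr)^{1/2}\ \le\ L.
\]
Thus $\int_\gamma f\le L$ for a set of great circles of positive
measure. Almost every great circle defines a hoop, and the lemma
follows.
\end{proof}

\section{Multiplying winding numbers: Step 2}\label{step2}

An \emph{arc} of a loop is its restriction to a closed subinterval of
$[0,1]$, possibly a point, traversed in either direction. Replacing an
arc by a path with the same ends therefore preserves the basepoint.

Let $V_m$ be the $\Z_2$-span of the functions $\chi_c$, where $c$ is a
short loop that is a concatenation of at most $m$ arcs of hoops. These
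hoops may be about any points of $S$.

\begin{lemma}\label{mult}
If $b$ is a short hoop, then $\chi_b\cdot V_m\subset V_{m+2}$.
\end{lemma}

\begin{proof}
Let $B\subset D$ be the open region bounded by $b$, so that $\chi_b$ is
the indicator function of $S\cap B$. Let $c$ be one of the loops
defining $V_m$. Its basepoint is not in $B$. Denote by $c_1,\dots,c_r$
its excursions into $B$, that is, its restrictions to the closures of
the components of $c^{-1}(B)$. (There are finitely many: hoops are
images of circular arcs under rational maps, so the intersection of two
hoops is semialgebraic and has finitely many components
\cite[Chapter~2]{BCR}.)

Let $b_j$ be an arc of $b$ with the same ends as $c_j$, and let $d_j$ be
the closed curve formed by $c_j$ and $b_j$. Replacing every $c_j$ by
$b_j$ turns $c$ into a loop $c'$, and
\[
\chi_c=\chi_{c'}+\chi_{d_1}+\dots+\chi_{d_r}.
\]
The loop $c'$ misses the connected set $B$, so $\chi_{c'}$ has a
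constant value $\varepsilon$ on $S\cap B$. Each $d_j$ misses the
connected unbounded set $\C\setminus\overline B$, so $\chi_{d_j}$
vanishes on $S\setminus B$. Multiplying by $\chi_b$ gives
\begin{equation}\label{product}
\chi_b\,\chi_c=\varepsilon\chi_b+\chi_{d_1}+\dots+\chi_{d_r}.
\end{equation}

Since $\chi_b\in V_1$, it remains to see that $\chi_{d_j}\in V_{m+2}$
for each $j$. If $\ell(b_j)\le\ell(c_j)$, replace the single arc $c_j$
of $c$ by $b_j$. Otherwise replace the arc $b_j$ of $b$ by $c_j$. In
either case the result is a short loop $e$ made of at most $m+2$ arcs of
hoops, and $\chi_{d_j}$ equals $\chi_c+\chi_e$ or $\chi_b+\chi_e$,
respectively.
\end{proof}

\begin{proposition}\label{odd}
There is an odd short loop which is a concatenation of at most $2k-1$
arcs of hoops, for some integer $k$ with $2^k\le g+2$.
\end{proposition}

\begin{proof}
Choose a short hoop $b^a$ about each $a\in S$, and write
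$x_a=\chi_{b^a}$. For nonempty $I\subset S$, let $N(I)$ be the number of
points of $S$ lying inside all the hoops $b^a$ with $a\in I$. The
insides of the hoops cover $S$, so inclusion--exclusion gives
\[
\sum_{\emptyset\ne I\subset S}N(I)\equiv|S|\equiv1\pmod2.
\]
Hence some $N(I)$ is odd. Take such an $I$ of least cardinality $k$.
Applying Lemma~\ref{mult} $k-1$ times, we find that
$\prod_{a\in I}x_a\in V_{2k-1}$. The values of this function add up to
$N(I)\equiv1$. So one of the loops defining $V_{2k-1}$ is odd.

To bound $k$, consider for each nonempty $K\subset I$ the function
\[
\prod_{a\in K}x_a\prod_{a\in I\setminus K}(1+x_a).
\]
Its values add up to $\sum_{K\subset K'\subset I}N(K')$ mod~2. By
minimality, the only odd term here is $N(I)$. These $2^k-1$ functions
are therefore nonzero. Their supports are disjoint, so
$2^k-1\le|S|=g+1$.
\end{proof}

\section{Back to the surface}\label{end}

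\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be the loop of Proposition~\ref{odd}, and let $\tilde c$ be a
lift, starting at a point $q$ over $\partial D$. Since $c$ is odd,
$\tilde c$ ends at $J(q)$, and $J(q)=\tau(q)$ by Lemma~\ref{equator}.
By \eqref{ell}, one of the four paths $\sigma\circ\tilde c$ has
$\G$-length at most $\ell(c)\le L$. As $\Gamma$ is abelian, this path
joins $p=\sigma(q)$ to $\tau(p)$.

An arc of a hoop about $a=Q(w)$ is the image under $\phi_a$ of an arc of
a great circle, and it avoids the ramification points. Its lifts are
thus geodesic arcs of $AF(X^{\tau\circ J},w)$. This metric is
$\Gamma$-invariant, because $u\mapsto1/\bar u$ preserves $\G_0$ and
$\phi_a(1/\bar u)=1/\overline{\phi_a(u)}$. Hence $\sigma\circ\tilde c$
is a concatenation of at most $2k-1$ geodesic arcs of the required kind,
where $k\le\lfloor\log_2(g+2)\rfloor$. Finally, $2n\le2^n$ for every
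integer $n\ge1$, so $2\lfloor\log_2(g+2)\rfloor-1\le g+1$.
\end{proof}

\appendix
\section{The equator of an ovalless surface}\label{app}

We use three classical facts. A Riemann surface of genus $g\ge2$ has at
most one holomorphic involution with $2g+2$ fixed points
\cite[Section~III.7]{FK}. An antiholomorphic involution of the sphere is
conjugate by a M\"obius map to $z\mapsto1/\bar z$ or to the antipodal
map $z\mapsto-1/\bar z$. Lastly, a loop in $\C$ avoiding the
ramification points has closed lifts to $X$ exactly when its winding
numbers about the finite ramification points have even sum, since a
small circle about each of them exchanges the two sheets.

The following is essentially \cite[Lemma~6.1]{BCIK}, with the same
parity argument.

\begin{lemma}\label{equator}
Let $g$ be even. Then $\tau$ commutes with $J$ and, in a suitable
coordinate, induces $z\mapsto1/\bar z$ on $S^2$. There are $g+1$
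ramification points in $D$ and none on $\partial D$. The maps $\tau$ and
$J$ agree precisely on $Q^{-1}(\partial D)$.
\end{lemma}

\begin{proof}
Uniqueness gives $\tau\circ J\circ\tau=J$. So $\tau$ induces an
antiholomorphic involution $\tau_0$ of $S^2$ which permutes the
ramification points.

Suppose $\tau_0$ is the antipodal map. A great circle $E$ avoiding the
ramification points has $g+1$ of them on each side, so its lifts are not
closed. But a lift of half of $E$ runs from a point $q$ to $\sigma(q)$,
where $\sigma$ is one of the involutions $\tau$ and $\tau\circ J$. This
path followed by its image under $\sigma$ is a closed lift of $E$, a
contradiction.

We may therefore take $\tau_0(z)=1/\bar z$. The fibers of $Q$ preserved
by $\tau$ are those over $\partial D$. Since $\tau$ has no fixed points,
each of them has two points, which $\tau$ exchanges just as $J$ does. In
particular no ramification point lies on $\partial D$. As $\tau_0$
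exchanges the two sides of $\partial D$, half of the $2g+2$ ramification
points lie in $D$.
\end{proof}

\end{document}
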